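\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\mathsf{U}}
\newcommand{\ehp}{\mathsf{EU}}
\newcommand{\witt}{\mathfrak{W}}
\newcommand{\umod}{\mathfrak{U}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\hada}{\mathcal{H}}

\begin{document}

\title[Cutting Clifford quantum cellular automata]
{Cutting Clifford quantum cellular automata:\\ A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
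Haah classified translation invariant Clifford quantum cellular automata on $\ZZ^\dd$
with qudits of prime dimension~$p$, up to Clifford circuits, shifts, and coarse graining.
The resulting group is the Witt group of quadratic forms over $\FF_p$
if $\dd=3,7,11,\ldots$ for odd~$p$ or $\dd=3,5,7,\ldots$ for $p=2$, and is zero otherwise.
We give a short proof that does not go through the Laurent extension theorems of algebraic $L$-theory.
A form or an automaton whose boundary is trivial can be cut along a hyperplane,
and repeating the cut periodically makes it trivial after coarse graining.
The boundary maps are defined without coordinates, and one argument covers all primes.
\end{abstract}

\maketitle

\section{Introduction}

A quantum cellular automaton (QCA) is an automorphism of the algebra of local operators on a lattice
that enlarges supports by a bounded distance.
Circuits of bounded depth and shifts are the obvious examples,
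and the classification problem asks what else there is.
For spin systems in one and two dimensions there is nothing else~\cite{GNVW,FH}.
Three dimensions bring examples tied to chiral anyon theories~\cite{HFH};
see~\cite{Yang3d,KLH} for recent nontriviality proofs.
This paper concerns a class for which the answer is known in every dimension.

Fix a prime $p$ and put finitely many qudits $\CC^p$, the same number everywhere, on the sites of $\ZZ^\dd$.
A QCA is {\bf Clifford} if it permutes the finitely supported Pauli operators up to phases,
and {\bf periodic} if it commutes with the translations in $b\ZZ^\dd$ for some $b\ge1$.
It is {\bf trivial} if it is a finite composition of periodic permutations of the qudits (shifts)
and periodic layers of nonoverlapping Clifford gates.
Two periodic Clifford QCA $\alpha,\beta$ are equivalent if $\alpha\beta^{-1}$ is trivial
once both are extended by the identity on additional qudits.
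Let $\mathfrak C(\dd,p)$ be the set of equivalence classes.
This is the direct limit under coarse graining considered in~\cite{Haah}.

\begin{theorem}[{Haah~\cite[Thm.\,1.1]{Haah}}]\label{thm:main}
$\mathfrak C(\dd,p)$ is the abelian group shown in Table~\ref{tb:result}.
Every class contains a QCA that is invariant under all of $\ZZ^\dd$.
\end{theorem}

\begin{table}[h]
\begin{tabular}{c|c|c}
\hline\hline
$p$ & $\dd$ & $\mathfrak C(\dd,p)$\\
\hline
$2$ & $3,5,7,\ldots$ & $\ZZ/2\ZZ$\\
$3 \bmod 4$ & $3,7,11,\ldots$ & $\ZZ/4\ZZ$\\
$1 \bmod 4$ & $3,7,11,\ldots$ & $\ZZ/2\ZZ\oplus\ZZ/2\ZZ$\\
\hline\hline
\end{tabular}
\vspace{1ex}
\caption{The nonzero groups. For all other $\dd\ge0$ the group vanishes.}
\label{tb:result}
\end{table}

The proof in~\cite{Haah} lowers the dimension one step at a time,
passing alternately from unitary groups to Witt groups and back.
It rests on the Laurent extension theorems of Novikov~\cite{Novikov} and Ranicki~\cite{Ranicki},
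which determine these groups before any coarse graining and are reproved there by long matrix computations.
Qubits require further arguments, including one on time reversal.
Yang~\cite{Yang} has since treated general metric spaces within Ranicki's $L$-theory of additive categories,
and Sun et al.~\cite{Sun} have built representatives from topological field theories.

We keep Haah's alternating descent, but prove only what survives coarse graining.
Call a decomposition into two orthogonal half spaces a \emph{cut}.
Translates of a cut divide an object into identical slabs, and four copies of anything are trivial.
Hence, to show that a boundary map is injective we only have to produce cuts.
This replaces both kernel computations of~\cite[\S5.6, \S5.9]{Haah}.
For a unitary with trivial boundary, we interpolate a single lagrangian.
For a form with trivial boundary, we modify the edge of a half space,
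once for each elementary factor of the boundary unitary.
Surjectivity follows from two short constructions.
All forms take values in $\FF_p$, so that alternating and quadratic forms have their classical meaning,
and the prime $2$ differs from the others only in the choice of one sign.

Several ingredients are borrowed.
The use of the exponent four is from~\cite[\S6]{Haah}.
Cuts are a linear version of blending~\cite{GNVW,FHH}.
The first boundary map and its right inverse are the boundary algebra and the pump
of~\cite{GNVW,FH,Haah3d,HaahISA}, and the second is Ranicki's map~\cite{Ranicki} freed of coordinates.
Building a form one elementary factor at a time is the idea behind the Sturm sequences of Barge and Lannes~\cite{BL},
which Geiko and Hu~\cite{GH} applied to loops of Clifford circuits.
Our right inverse of the second map uses Thomas's formula for the Maslov index~\cite{Thomas}.

In \S\ref{sec:forms} and \S\ref{sec:unitary} we set up Witt groups and unitary groups and relate the latter to QCA.
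In \S\ref{sec:cuts} we introduce cuts.
In \S\ref{sec:descent} we show that the two boundary maps become isomorphisms after coarse graining,
and read off the table.

\medskip
{\bf Conventions.}
We write $\FF=\FF_p$.
The letter $\Gamma$ denotes a free abelian group of finite rank, written multiplicatively,
so that $\FF\Gamma$ is a Laurent polynomial ring.
We quote three classical facts and prove everything else.
\begin{itemize}
\item[(F1)] Finitely generated projective $\FF\Gamma$-modules are free~\cite{Swan}.
\item[(F2)] An invertible matrix over $\FF\Gamma$, enlarged by a suitable identity block,
is a product of elementary matrices and a matrix $\mathrm{diag}(cg,1,\ldots,1)$
with $c\in\FF^\times$ and $g\in\Gamma$~\cite{BHS}.
\item[(F3)] The Witt group of nonsingular quadratic forms over $\FF_p$
is the group in the row of $p$ in Table~\ref{tb:result}~\cite[Ch.\,IV, App.\,1]{MH}.
\end{itemize}

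An $\FF$-linear functional $\xi$ on an $\FF\Gamma$-module is {\bf $\Gamma$-local} if,
for each $x$, we have $\xi(gx)=0$ for all but finitely many $g\in\Gamma$.
For a finitely generated free module $M$, the dual $M^*$ is the module of $\Gamma$-local functionals.
If $\{e_i\}$ is a basis of $M$, these are the functionals supported on finitely many of the vectors $ge_i$.
The dot product on $(\FF\Gamma)^n$ is the $\FF$-bilinear form for which the $ge_i$ are orthonormal;
it identifies $(\FF\Gamma)^n$ with its dual.
A {\bf pairing} on $M$ is a $\Gamma$-invariant $\FF$-bilinear form $\psi$ with $\psi(x,\cdot)\in M^*$ for all $x$.
We put $\psi^\dag(x,y)=\psi(y,x)$, and identify a matrix $\theta$ over $\FF\Gamma$ with the pairing $\theta x\cdot y$.

\section{Quadratic and alternating forms}\label{sec:forms}

\begin{definition}
Let $M$ be a finitely generated free $\FF\Gamma$-module.
A {\bf $(-)$-form} on $M$ is an alternating pairing $\phi$.
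A {\bf $(+)$-form} is a $\Gamma$-invariant quadratic form $q:M\to\FF$
such that $\phi(x,y)=q(x+y)-q(x)-q(y)$ is a pairing.
For $\eps=\pm$, a module with an $\eps$-form is an {\bf $\eps$-space} over $\Gamma$
if $x\mapsto\phi(x,\cdot)$ is a bijection $M\to M^*$.
A {\bf lagrangian} of a space is a direct summand $L$ with $L=L^\perp$ and $q|_L=0$.
\end{definition}

Orthogonality always refers to $\phi$, and statements about $q$ are to be ignored when $\eps=-$.
If one lagrangian contains another, they are equal.
The {\bf standard space} $H_n=X_n\oplus Z_n$ is the sum of two copies of $(\FF\Gamma)^n$ with
\begin{equation}\label{eq:standard}
\lambda\big((x,\xi),(x',\xi')\big)=\xi\cdot x'+\eps\,x\cdot\xi',\qquad q(x,\xi)=\xi\cdot x .
\end{equation}
We often drop the subscripts of $X_n$ and $Z_n$.
The next two lemmas are standard.

\begin{lemma}\label{lem:half}
For every $\eps$-form there is a pairing $\psi$ with $\phi=\psi+\eps\psi^\dag$ and $q(x)=\psi(x,x)$.
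\end{lemma}

\begin{proof}
Order the $\FF$-basis $\{ge_i\}$ lexicographically; this order is $\Gamma$-invariant.
Let $\psi(e,e')$ be $\phi(e,e')$ for $e<e'$ and zero for $e>e'$.
Let $\psi(e,e)$ be $q(e)$ if $\eps=+$ and zero if $\eps=-$.
\end{proof}

\begin{lemma}\label{lem:lag}
For every lagrangian $L$ of a space $Q$ there is an isometry $H_n\to Q$ taking $Z$ onto $L$.
It can be chosen to take $X$ onto any given lagrangian complement of $L$.
\end{lemma}

\begin{proof}
Let $F$ be a complement of $L$, so that $\phi$ identifies $L$ with $F^*$.
Define $t:F\to L$ by $\phi(tx,y)=\psi(x,y)$ for $x,y\in F$, with $\psi$ from Lemma~\ref{lem:half}.
Both $\phi$ and $q$ vanish on the complement $\{x-tx: x\in F\}$, so we may assume that they vanish on $F$.
Now choose a basis of $F$, using (F1), and the dual basis of $L$.
\end{proof}

Two $\eps$-spaces are equivalent if they become isometric after standard spaces are added to both.
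The classes form the {\bf Witt group} $\witt^\eps(\Gamma)$ under orthogonal sum.
The negative of $Q$ is the space $\bar Q$ with the opposite form,
since the diagonal is a lagrangian of $Q\perp\bar Q$.

The sets $\{a^2\}$ and $\{-1-b^2\}$ each fill more than half of $\FF$, so $a^2+b^2=-1$ has a solution.
The automorphism
\begin{equation}\label{eq:rho}
\rho(x,y)=(ax+by,\,ay-bx)
\end{equation}
of the module $Q\perp Q$ negates the form.
Hence $2[Q]=-2[Q]$, and $4\witt^\eps(\Gamma)=0$.

\section{Unitary groups, lagrangians, and circuits}\label{sec:unitary}

\begin{definition}
Let $\hp^\eps_n$ be the group of $\FF\Gamma$-linear isometries of $H_n$.
Its {\bf elementary} subgroup $\ehp^\eps_n$ is generated by
\[
\cx(\alpha):(x,\xi)\mapsto(\alpha x,(\alpha^\dag)^{-1}\xi),\qquad
\cz(\theta):(x,\xi)\mapsto(x,\xi+\theta x),\qquad
\hada:(x_1,\xi_1)\mapsto(\xi_1,\eps x_1).
\]
Here $\alpha$ is invertible, $\theta$ is symmetric if $\eps=-$ and alternating if $\eps=+$,
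and $\hada$ fixes the remaining coordinates.
Let $\hp^\eps$ and $\ehp^\eps$ be the unions over $n$ along $u\mapsto u\oplus1$.
\end{definition}

The conditions on $\theta$ say exactly that its graph $\cz(\theta)X$ is a lagrangian.
Two facts follow.
An isometry that preserves $Z$ equals $\cx(\alpha)\cz(\theta)$,
where $\alpha$ is its action on $H_n/Z$, and so is elementary.
A lagrangian complementary to $Z$ is a graph, and so lies in the orbit $\ehp^\eps_nZ$.

\begin{lemma}\label{lem:abelian}
$\ehp^\eps$ contains all commutators of $\hp^\eps$.
In the abelian group $\umod^\eps(\Gamma)=\hp^\eps/\ehp^\eps$ we have $[u\oplus v]=[u]+[v]$ and $4[u]=0$.
\end{lemma}

The argument with the diagonal goes back to Wall~\cite[\S6]{Wall}.

\begin{proof}
The map $\sigma(x,\xi)=(x,-\xi)$ negates the form. Put $\bar u=\sigma u\sigma$.
The lagrangian $D=\{(w,\sigma w)\}$ of $H_n\perp H_n$ is complementary to $X_n\oplus Z_n\in\ehp^\eps_{2n}Z$,
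so $D\in\ehp^\eps_{2n}Z$.
Since $u\oplus\bar u$ preserves $D$, it is elementary.
Permutations of coordinates are elementary as well, and therefore so are
$(u\oplus\bar u\oplus1)(1\oplus\bar u\oplus u)^{-1}=u\oplus1\oplus u^{-1}$ and, stably, $u\oplus u^{-1}$.
The first claim follows from
\[
uvu^{-1}v^{-1}\oplus1=\big(uv\oplus(uv)^{-1}\big)(u^{-1}\oplus u)(v^{-1}\oplus v).
\]
As $1\oplus v$ is conjugate to $v\oplus1$, we get $[u\oplus v]=[u]+[v]$, and so $[\bar u]=-[u]$.
Finally, with $\rho$ as in~\eqref{eq:rho}, the isometry $(\sigma\oplus\sigma)\rho$
conjugates $u\oplus u$ to $\bar u\oplus\bar u$.
\end{proof}

Given lagrangians $F,L$ of a space $Q$, choose isometries $f,l:H_n\to Q$ with $fZ=F$ and $lZ=L$, and put
\[
[F,L]=[f^{-1}l]\in\umod^\eps(\Gamma).
\]
This does not depend on the choices, because the stabilizer of $Z$ is elementary.
Every class has this form, as $[u]=[Z,uZ]$.
The symbol is additive under orthogonal sums, vanishes if $F$ and $L$ are equal or complementary, and satisfies
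\begin{equation}\label{eq:cocycle}
[F,K]+[K,L]=[F,L].
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $S$ be a direct summand of $F$ such that $\phi$ maps $L$ onto $S^*$.
Then $F/S$ and the image of $L\cap S^\perp$ are lagrangians of the space $S^\perp/S$,
and their symbol equals $[F,L]$.
\end{lemma}

\begin{proof}
Choose $S'\subseteq L$ that maps bijectively onto $S^*$.
Then $S\oplus S'$ is a space with complementary lagrangians $S$ and $S'$,
and its orthogonal complement $Q_1$ is isometric to $S^\perp/S$.
Any vector of $F$ can be made orthogonal to $S'$ by subtracting a vector of $S$, so $F=S\oplus(F\cap Q_1)$.
Likewise $L=S'\oplus(L\cap Q_1)$, and $L\cap Q_1=L\cap S^\perp$.
The claim follows by additivity.
\end{proof}

\begin{lemma}\label{lem:zero}
For the trivial group $\Gamma=1$ we have $\umod^\pm(1)=0$ and $\witt^-(1)=0$,
while $\witt^+(1)$ is the group in {\rm(F3)}.
\end{lemma}

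\begin{proof}
Apply Lemma~\ref{lem:reduce} to a complement $S$ of $F\cap L$ in $F$.
The two resulting lagrangians coincide, so $[F,L]=0$.
Every symplectic vector space has a lagrangian, so $\witt^-(1)=0$.
The last claim is the definition of the classical Witt group.
\end{proof}

A space over $\Gamma$ is also a space over any subgroup of finite index, with the same form and the same dual.
Standard spaces stay standard and elementary isometries stay elementary.
We call this restriction {\bf coarse graining}, and form the direct limits along divisibility of $b$:
\[
\witt^\eps_\dd=\varinjlim_b\witt^\eps(b\ZZ^\dd),\qquad
\umod^\eps_\dd=\varinjlim_b\umod^\eps(b\ZZ^\dd).
\]
Every subgroup of finite index in $\ZZ^\dd$ contains some $b\ZZ^\dd$,
so a class is zero in the limit as soon as some coarse graining kills it.

\begin{proposition}\label{prop:qca}
$\mathfrak C(\dd,p)\cong\umod^-_\dd$.
\end{proposition}

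This is the usual dictionary~\cite[\S3]{Haah}; we recall the reason.

\begin{proof}
Let $\Gamma=b\ZZ^\dd$, with $n$ qudits in a unit cell.
Pauli operators modulo phases form the $(-)$-space $H_n$, with $\lambda$ recording commutators.
So a $\Gamma$-invariant Clifford QCA induces an element of $\hp^-_n$.
Every $u\in\hp^-_n$ is induced:
lift the images of the $2n$ generators in a cell to Pauli operators of order $p$, and translate.
A QCA that induces the identity is conjugation by a periodic product of one-qudit Pauli operators, hence trivial.

A shift induces $\cx(\alpha)$ for a monomial matrix $\alpha$.
Given a $\Gamma$-invariant layer of gates, choose one gate from each orbit.
A shift moves each chosen gate into one cell, and conjugates the layer to a matrix over $\FF$.
Such a matrix is stably elementary by Lemma~\ref{lem:zero}.

Conversely, $\hada$ is a layer of Fourier gates.
The map $\cz(\theta)$ is a product of commuting controlled-$Z$ gates and phase gates of bounded range,
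which can be sorted into finitely many periodic layers.
By (F2), $\cx(\alpha)$ is stably a product of layers of controlled additions, a layer of one-qudit gates, and a shift.
\end{proof}

\section{Half spaces and cuts}\label{sec:cuts}

From now on $\Gamma=\Gamma'\times\langle z\rangle$ and $R=\FF\Gamma'$.
A basis of a space $M$ over $\Gamma$ divides it into {\bf layers} $z^jM_0$,
where $M_0$ is the $R$-span of the basis.
We write $M_{\ge j}$ and $M_{<j}$ for the corresponding sums of layers, and picture $j$ as increasing to the right.
A functional lies in $M^*$ exactly when it is $\Gamma'$-local and vanishes on all but finitely many layers.

\begin{definition}
A {\bf half} of $M$ is an $R$-direct summand $A$ such that $M_{\ge j}\subseteq A\subseteq M_{\ge-j}$ for some $j$.
A {\bf cut} is a half with $M=A\oplus A^\perp$.
A cut is {\bf adapted} to a lagrangian $L$ if the orthogonal projection $P_A$ onto $A$ maps $L$ into itself.
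\end{definition}

A change of basis has bounded degree in $z$, so these notions do not depend on the basis.
For any two halves $A$ and $B$ we have $z^mB\subseteq A$ for all large $m$.

\begin{lemma}\label{lem:halves}
Let $B\subseteq A$ be halves.
Then $A/B$ is a finitely generated free $R$-module,
and each element of $(A/B)^*$ is $\phi(b,\cdot)|_A$ for some $b\in B^\perp$.
Moreover $A^{\perp\perp}=A$, and $A^\perp$ is an $R$-direct summand
with $M_{<-j}\subseteq A^\perp\subseteq M_{<j}$ for some $j$.
\end{lemma}

\begin{proof}
By (F1) we can change the $R$-basis of $M$ within finitely many layers
so that $A$ and $B$ are spanned by basis vectors.
Its dual basis with respect to $\phi$ is again an $R$-basis of $M$,
and agrees with the translates of the dual $\FF\Gamma$-basis outside finitely many layers.
The modules $A^\perp$ and $B^\perp$ are spanned by dual basis vectors, and all claims can be read off.
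\end{proof}

For cuts $A\supseteq A'$, let $A\ominus A'=A\cap A'^\perp$ be the image of $P_A-P_{A'}$.
It is isomorphic to $A/A'$ and is an orthogonal summand of $M$, so it is a space over $\Gamma'$.
For three nested cuts,
\begin{equation}\label{eq:nested}
A\ominus A''=(A\ominus A')\perp(A'\ominus A'').
\end{equation}
If $A$ and $A'$ are both adapted to $L$, then $P_A-P_{A'}$ preserves $L$,
so $L\cap(A\ominus A')$ is a lagrangian of $A\ominus A'$.

Every lagrangian has an adapted cut, namely the image $A$ of $(H_n)_{\ge0}$ under an isometry from Lemma~\ref{lem:lag}.
We call such a cut {\bf standard}.
Its translates are standard too, and $A\ominus z^jA\cong H_{nj}$ for $j\ge0$.

\begin{lemma}\label{lem:cut}
If $M$ has a cut, then $[M]$ vanishes after coarse graining.
If one cut is adapted to both $F$ and $L$, then $[F,L]$ vanishes after coarse graining.
\end{lemma}

\begin{proof}
Let $A$ be the cut. Choose $m\ge1$ with $z^mA\subseteq A$ and put $V=A\ominus z^mA$.
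The projection of a given vector to $z^{mj}A$ is the vector itself for $j\ll0$, and zero for $j\gg0$.
Hence $M$ is the orthogonal sum of the $z^{mj}V$.
Sorting them by $j \bmod 4$ writes $M$ as a sum of four isometric spaces over $\Gamma'\times\langle z^{4m}\rangle$.
If $A$ is adapted to $F$ and $L$, so are its translates, and the pair $(F,L)$ splits into four copies in the same way.
Both $\witt^\eps$ and $\umod^\eps$ are killed by $4$.
\end{proof}

\section{Descent}\label{sec:descent}

\subsection{From unitaries down to forms}

Let $F,L$ be lagrangians of an $\eps$-space $Q$ over $\Gamma$.
Choose cuts $A\supseteq A'$ with $A$ adapted to $F$ and $A'$ adapted to $L$, and put
\[
\partial(F,L)=[A\ominus A']\in\witt^\eps(\Gamma').
\]

\begin{proposition}\label{prop:first}
The rule $[F,L]\mapsto\partial(F,L)$ defines a surjective homomorphism
$\partial:\umod^\eps(\Gamma)\to\witt^\eps(\Gamma')$.
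Every element of its kernel vanishes after coarse graining.
\end{proposition}

\begin{proof}
(Well defined.)
Replacing $A$ by a larger cut adapted to $F$, or $A'$ by a smaller cut adapted to $L$,
adds a space with a lagrangian to $A\ominus A'$.
Any two choices can be brought to a common one in this way, so $\partial(F,L)$ is independent of the choices.
It is invariant under isometries, and~\eqref{eq:nested} gives
$\partial(F,K)+\partial(K,L)=\partial(F,L)$.
Hence $u\mapsto\partial(Z,uZ)$ is a homomorphism, and it is compatible with $u\mapsto u\oplus1$.
It kills each elementary generator $u$, because $(H_n)_{\ge0}$ is adapted to both $Z$ and $uZ$.

(Surjective.)
Given a space $V$ over $\Gamma'$, let $V_i=V$ for even $i$ and $V_i=\bar V$ for odd $i$.
Let $Q$ be the orthogonal sum of all $V_i$, $i\in\ZZ$, with $z$ raising $i$ by two.
Let $F$ be the sum of the diagonals of the $V_{2i}\perp V_{2i+1}$,
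and $L$ the sum of the diagonals of the $V_{2i-1}\perp V_{2i}$.
The cuts $\bigoplus_{i\ge0}V_i$ and $\bigoplus_{i\ge1}V_i$ are adapted to $F$ and $L$ respectively,
so $\partial(F,L)=[V]$.

(Kernel.)
Suppose that $\partial(F,L)=0$ and $Q\neq0$, and take $A$ and $A'$ standard.
Moving $A'$ to the right adds arbitrarily large standard spaces to $A\ominus A'$,
so we may assume that $A\ominus A'$ has a lagrangian $J$.
Since $\partial(L,F)=-\partial(F,L)=0$, the space $A'\ominus z^mA$ likewise has a lagrangian $J'$ for large $m$.
The translates of these two spaces by powers of $z^m$ decompose $Q$ orthogonally.
Therefore
\[
K=\bigoplus_{j\in\ZZ}z^{mj}(J\oplus J')
\]
is a lagrangian of $Q$ over $\Gamma'\times\langle z^m\rangle$, and both $A$ and $A'$ are adapted to it.
By~\eqref{eq:cocycle} we have $[F,L]=[F,K]+[K,L]$ over this subgroup, and Lemma~\ref{lem:cut} applies to each term.
\end{proof}

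\subsection{From forms down to unitaries}

The second boundary map takes the sign $\eps$ to
\begin{equation}\label{eq:sign}
\eps'=\begin{cases}-\eps&\text{if $p$ is odd,}\\ +&\text{if $p=2$.}\end{cases}
\end{equation}
Thus $\eps\eps'=-1$ in $\FF$.
The pairing of an $\eps$-form is alternating if $\eps'=+$, and symmetric if $\eps'=-$.
Conversely, any pairing with this property can be written as $\psi+\eps\psi^\dag$, and so comes from an $\eps$-form:
use Lemma~\ref{lem:half} in the alternating case, and divide by $2$ in the symmetric case.
These are also exactly the pairings $\theta$ allowed in the generators $\cz(\theta)$ of $\ehp^{\eps'}$.

\begin{definition}
A {\bf window} of an $\eps$-space $M$ over $\Gamma$ is a pair of halves $A\supseteq B$ with $A+B^\perp=M$.
Equivalently, each element of $M^*$ agrees on $B$ with $\phi(a,\cdot)$ for some $a\in A$.
Put $C=A/B$, make $C\oplus C^*$ an $\eps'$-space over $\Gamma'$ by~\eqref{eq:standard}, and set
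\[
N(A,B)=\big\{\,\iota(t):t\in A\cap B^\perp\big\}\subseteq C\oplus C^*,
\qquad \iota(t)=\big(t+B,\ \phi(t,\cdot)|_A\big).
\]
\end{definition}

By Lemma~\ref{lem:halves}, $(A,z^mA)$ is a window for any half $A$ and all large $m$.
A window remains a window when $A$ is enlarged or $B$ is shrunk.
For halves that are sums of layers, $N(A,B)$ is the lagrangian of Ranicki used in~\cite[\S5.7]{Haah}.

\begin{lemma}\label{lem:N}
$N=N(A,B)$ is a lagrangian.
\end{lemma}

\begin{proof}
Let $T=A\cap B^\perp$.
Since $A/T\cong M/B^\perp$ is projective over $R$, the module $T$ is a direct summand of $M$.
It lies in finitely many layers.
So $T$ is finitely generated and free, and every element of $T^*$ extends to an element of $M^*$.

Each vector of $C\oplus C^*$ can be written as $v=(a+B,\phi(b,\cdot)|_A)$ with $a\in A$ and $b\in B^\perp$.
For $t\in T$,
\begin{equation}\label{eq:green}
\lambda(v,\iota(t))=\phi(b,t)+\eps'\phi(t,a)=\phi(b-a,t).
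\end{equation}
As $b-a$ ranges over all of $M$, the resulting map $C\oplus C^*\to T^*$ is onto.
Its dual $\iota$ is therefore split injective, and $N$ is a direct summand.
Taking $a=b\in T$ in~\eqref{eq:green} gives $N\subseteq N^\perp$.
If $\eps'=+$, then also $q(\iota(t))=\phi(t,t)=0$.

Finally let $v\in N^\perp$, so that $a-b$ is orthogonal to $T$.
Then there is a functional on $M=A+B^\perp$ equal to $\phi(a-b,\cdot)$ on $A$ and to zero on $B^\perp$.
It is $\Gamma'$-local and vanishes on distant layers,
so it equals $\phi(e,\cdot)$ for some $e\in B^{\perp\perp}=B$.
The vector $t=a-e\in A$ satisfies $t-b\in A^\perp\subseteq B^\perp$.
Hence $t\in T$ and $v=\iota(t)$.
\end{proof}

\begin{proposition}\label{prop:second}
The rule $[M]\mapsto[C^*,N]$ defines a homomorphism $\delta:\witt^\eps(\Gamma)\to\umod^{\eps'}(\Gamma')$.
\end{proposition}

\begin{proof}
Note that $[C^*,N]=[C,N]$, since $C$ and $C^*$ are complementary.
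Any two windows can be brought to a common one by enlarging $A$ and shrinking $B$.
We show that neither operation changes the symbol. The subscript $1$ refers to the new window.

Shrink $B$ to $B_1$, and let $S=B/B_1\subseteq C_1$.
Each element of $S^*$ is represented by a vector of $B_1^\perp=(A\cap B_1^\perp)+B^\perp$,
hence by a vector of $A\cap B_1^\perp$.
So $N_1$ maps onto $S^*$.

Enlarge $A$ to $A_1$, and let $S=(A_1/A)^*\subseteq C_1^*$.
Since $A_1=A+(A_1\cap B^\perp)$, the lagrangian $N_1$ maps onto $S^*=A_1/A$.

In both cases $S^\perp/S=C\oplus C^*$, and $N_1\cap S^\perp$ comes precisely from the vectors $t\in A\cap B^\perp$.
Lemma~\ref{lem:reduce} gives $[C_1,N_1]=[C,N]$ in the first case and $[C_1^*,N_1]=[C^*,N]$ in the second.

The symbol thus depends only on the isometry class of $M$, and it is additive.
A standard space has a cut $A$, and the window $(A,A)$ has $C=0$.
\end{proof}

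\subsection{Trivial boundary gives a cut}

\begin{proposition}\label{prop:kernel}
If $\delta[M]=0$, then $M\perp H_r$ has a cut for some $r$.
Hence $[M]$ vanishes after coarse graining.
\end{proposition}

\begin{proof}
A basis of $C$ amounts to a surjection $\pi=(\pi_1,\ldots,\pi_n):A\to R^n$ with kernel $B$,
and turns $N(A,B)$ into a lagrangian of the standard $\eps'$-space $H_n$ over $\Gamma'$.
Call a lagrangian \emph{attained} if it arises in this way from a window of some $M\perp H_r$.
We claim that if $N$ is attained, so are $\cx(\alpha)N$, $N\oplus X_1$, $\cz(\theta)N$, and $\hada N$.

Let $N$ come from $(A,\pi)$, and absorb $H_r$ into $M$.
For $\cx(\alpha)N$, replace $\pi$ by $\alpha\pi$.
In the other cases we add a further standard $\eps$-space $H_s$ over $\Gamma$,
and write $(a;x,\xi)$ for the sum of $a\in M$ and a vector $(x,\xi)\in R^s\oplus R^s$ of its layer zero.
We specify a new half $A'$ and a new surjection $\pi'$, with kernel $B'$.
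The positive layers of $H_s$ are tacitly added to both $A'$ and $B'$; they play no further role.
Each $A'$ below is a graph over a direct summand, so $A'$ and $B'$ are indeed halves.
The parameters are $a\in A$ and $t\in R$.

(i) Take $s=1$, $A'=\{(a;t,0)\}$, and $\pi'=(\pi a,t)$.
Then $B'=B$, and the new direction is orthogonal to all of $A'$.
This window attains $N\oplus X_1$.

(ii) Write $\theta=\psi+\eps\psi^\dag$.
Take $s=n$, $A'=\{(a;\pi a,\psi\pi a)\}$, and $\pi'=\pi a$.
Again $B'=B$, while the pairing on $A'\cong A$ is now $\phi(a,a')+\theta\pi a\cdot\pi a'$.
This window attains $\cz(\theta)N$.

(iii) Take $s=1$, $A'=\{(a;\pi_1a,-t)\}$, and $\pi'=(t,\pi_2a,\ldots,\pi_na)$.
In terms of the parameters $(a,t)$, the pairing on $A'$ is
\[
\phi(a,a')-t\cdot\pi_1a'-\eps\,\pi_1a\cdot t',
\]
and $B'$ contains $B$, with $\pi_1$ identifying $B'/B$ with $R$.
A given functional can be matched on $B$ by the choice of $a$, and then on the rest of $B'$ by the choice of $t$.
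So $(A',B')$ is a window.
The vector $(a,t)$ is orthogonal to $B'$ exactly when $a\in B^\perp$
and the point $(x,\xi)=\iota(a)$ of $N$ has $\xi_1=t$.
The point of $N(A',B')$ that it defines has first coordinates $(\xi_1,-\eps x_1)=(\xi_1,\eps'x_1)$,
and the same remaining coordinates as $(x,\xi)$.
This window attains $\hada N$, and the claim is proved.

Now $\delta[M]=0$ says that $N=uZ$ with $u$ stably elementary.
So for some $m$, an elementary isometry takes $N\oplus X_m$ to $Z$.
As $\hada$ has finite order, that isometry is a product of generators, and by the claim $Z$ is attained.
For the corresponding window of $M\perp H_r$, the map $A\cap B^\perp\to C^*$ is onto.
In other words, $B^\perp=(A\cap B^\perp)+A^\perp$.
Therefore $A+A^\perp=A+B^\perp$ is the whole space,
and its orthogonal complement $A^\perp\cap A$ is zero.
Thus $A$ is a cut, and Lemma~\ref{lem:cut} applies.
\end{proof}

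\subsection{From unitaries up to forms}

\begin{proposition}\label{prop:onto}
$\delta$ is surjective.
\end{proposition}

Formula~\eqref{eq:maslov} below is the one that Thomas~\cite[\S2]{Thomas} attaches to a finite cycle of lagrangians.
We use it for an infinite alternating sequence, closed up at infinity by the given lagrangian.

\begin{proof}
Let $L$ be a lagrangian of the standard $\eps'$-space $Q=X\oplus Z$ over $\Gamma'$.
Put $F_i=X$ for even $i$ and $F_i=Z$ for odd $i$, so that $F_i\oplus F_{i+1}=Q$ for every $i$.
Let $z$ act on $E=\bigoplus_{i\in\ZZ}F_i\cong Q[z^{\pm1}]$ by raising $i$ by two,
and let $\Sigma:E\to Q$ be the sum of the components.
Define
\begin{equation}\label{eq:maslov}
M=\{x\in E:\Sigma x\in L\},\qquad \phi(x,y)=\sum_{i>j}\lambda(x_i,y_j).
\end{equation}
If $Q=L\oplus L'$, then $M=L[z^{\pm1}]\oplus(1-z)L'[z^{\pm1}]$, which is free over $\FF\Gamma$.
Since $L$ and the $F_i$ are lagrangians, for $x,y\in M$ we have
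\[
\phi(x,y)+\eps'\phi(y,x)=\lambda(\Sigma x,\Sigma y)=0,
\qquad\text{and}\qquad
\phi(x,x)=q(\Sigma x)=0\quad\text{if }\eps'=+.
\]
Clearly $\phi(x,y)=0$ when $y$ is supported to the right of $x$, and by symmetry also when it is supported to the left.
So $\phi$ is a pairing, and by the remarks after~\eqref{eq:sign} it comes from an $\eps$-form.

(Nonsingularity.)
Let $\xi\in M^*$.
Since $E/M\cong Q/L$ is free over $R$, the functional $\xi$ extends to a $\Gamma'$-local functional on $E$,
uniquely up to adding $\lambda(\ell,\Sigma\,\cdot)$ with $\ell\in L$.
On $F_j\oplus F_{j+1}=Q$ an extension equals $\lambda(s_j,\cdot)$ for a unique $s_j\in Q$.
Comparing on $F_j$ shows that
\[
x_j:=s_{j-1}-s_j\in F_j^\perp=F_j .
\]
On the part of $E$ far to the right, the extension vanishes on $M$,
so it factors through $\Sigma$ modulo~$L$.
Hence $s_j$ is constant there, with value in $L^\perp=L$. The same holds far to the left.
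Exactly one extension has $s_j=0$ for $j\gg0$.
For it, $x=(x_j)$ lies in $M$, we have $s_j=\sum_{i>j}x_i$,
and $\xi(y)=\sum_j\lambda(s_j,y_j)=\phi(x,y)$.
The vector $x$ is unique, because for any $x\in M$ formula~\eqref{eq:maslov} defines such a normalized extension
of $\phi(x,\cdot)$, with $s_j=\sum_{i>j}x_i$.

(Boundary.)
Let $A$ and $B$ consist of the vectors of $M$ supported on $i\ge0$ and on $i\ge1$.
Then $A=L[z]\oplus(1-z)L'[z]$ is a half.
So is $B$, since $zA\subseteq B$ and $y\mapsto y_0$ identifies $A/B$ with $X$.
Vectors of $M$ supported on $i\le1$ lie in $B^\perp$.
Together with $A$ they span $M$, because $F_0\oplus F_1=Q$.
So $(A,B)$ is a window.
The copy of $L$ in $F_0\oplus F_1$ lies in $A\cap B^\perp$.
For $x$ in this copy and $y\in A$ we have $\phi(x,y)=\lambda(x_1,y_0)=x_1\cdot y_0$, that is, $\iota(x)=(x_0,x_1)$.
Thus $N(A,B)$ contains $L$, and so equals it.
We conclude that $\delta[M]=[Z,L]$, which is an arbitrary class.
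\end{proof}

\subsection{The table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\dd\ge1$, take $\Gamma=b\ZZ^\dd$ and $\Gamma'=b\ZZ^{\dd-1}$.
Cuts and windows remain cuts and windows when $b$ is replaced by a multiple,
so $\partial$ and $\delta$ commute with coarse graining.
By Propositions~\ref{prop:first}, \ref{prop:kernel}, and~\ref{prop:onto}, they induce isomorphisms
\[
\umod^\eps_\dd\cong\witt^\eps_{\dd-1},\qquad \witt^\eps_\dd\cong\umod^{\eps'}_{\dd-1}\qquad(\dd\ge1).
\]
Starting from Proposition~\ref{prop:qca} and using~\eqref{eq:sign}, we obtain
\begin{align*}
\mathfrak C(\dd,p)&\cong\umod^-_\dd\cong\witt^-_{\dd-1}\cong\umod^+_{\dd-2}\cong\witt^+_{\dd-3}
\cong\umod^-_{\dd-4}\cong\witt^-_{\dd-5}\cong\cdots&&(p\text{ odd}),\\
\mathfrak C(\dd,2)&\cong\umod^-_\dd\cong\witt^-_{\dd-1}\cong\umod^+_{\dd-2}\cong\witt^+_{\dd-3}
\cong\umod^+_{\dd-4}\cong\witt^+_{\dd-5}\cong\cdots,
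\end{align*}
where each chain stops when the subscript reaches zero.
By Lemma~\ref{lem:zero}, the last group vanishes unless it is $\witt^+_0$, the Witt group of $\FF_p$.
The first chain ends there exactly when $\dd\equiv3\bmod4$,
and the second exactly when $\dd$ is odd and at least $3$.
Together with (F3), this is Table~\ref{tb:result}.

All the boundary maps are already surjective for $b=1$.
Hence $\umod^-(\ZZ^\dd)$ maps onto the last group of the chain, and therefore onto $\mathfrak C(\dd,p)$.
\end{proof}

\end{document}
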